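# Minimax estimation of the Pickands dependence function and an optimal test for extreme-value dependence in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed for nonparametric inference on a $d$-variate extreme-value copula. No smoothness is assumed and all bounds are nonasymptotic. The minimax rate for estimating the Pickands dependence function uniformly is $\sqrt{d/n}$, and an explicit rank-based estimator attains it. The same quantity is the optimal separation rate for testing extreme-value dependence.

A single value of the function can be estimated at the rate $n^{-1/2}$ in every dimension if the margins are known. We show that this fails for every estimator if they are unknown. Up to powers of $\log n$ the rate is then $\sqrt{\theta\log d/n}$, where $\theta$ bounds the extremal coefficient. Without such a bound, one value is almost as hard to estimate as the entire function. For the extremal coefficient itself and $d\ge n^5$ we obtain the exact rate $\sqrt{(1+\theta/\log n)\log d/n}$.

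## 1. Introduction

The law of a random vector with continuous margins $F_1,\dots,F_d$ is determined by these margins and a unique copula $C$. The copulas which occur as limits for componentwise maxima are called extreme-value copulas. They are characterized by
$$C(y^{w_1},\dots,y^{w_d})=y^{A(w)},\qquad y\in(0,1],\ w\in\mathcal S_d, \tag{1.1}$$
where $\mathcal S_d$ is the unit simplex and $A$ is the Pickands dependence function. We write $\mathcal C_d$ for this class. The extremal coefficient $\vartheta=dA(1/d,\dots,1/d)\in[1,d]$ is commonly read as the effective number of independent components.

Nonparametric estimation of $A$ began with Pickands (1981) and Capéraà, Fougères and Genest (1997), who took the margins as known. Genest and Segers (2009) analyzed rank-based versions, and Bücher, Dette and Volgushev (2011) introduced minimum distance estimators. For extensions to $d>2$, see Gudendorf and Segers (2012), Berghaus, Bücher and Dette (2013) and Marcon et al. (2017). In this theory $d$ is fixed and the rate is $n^{-1/2}$. Ignorance of the margins does not affect the rate, and using ranks can even reduce the asymptotic variance [Genest and Segers (2009, 2010)].

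The companion problem is to test
$$H_0: C\in\mathcal C_d\quad\text{against}\quad H_1:C\notin\mathcal C_d. \tag{1.2}$$
Tests were proposed by Ghoudi, Khoudraji and Rivest (1998), Bücher, Dette and Volgushev (2011), Kojadinovic, Segers and Yan (2011) and Berghaus, Bücher and Dette (2013). Their justification is again asymptotic with $d$ fixed.

In spatial and financial applications $d$ is often comparable to $n$ or larger, and several upper bounds address this situation. For the estimator based on $k$ threshold exceedances, Goix, Sabourin and Clémençon (2015) bounded the stochastic error by a multiple of $d\sqrt{\log d/k}$. Bücher and Pakzad (2025) and Bücher et al. (2026) obtained linearizations which hold simultaneously for many low-dimensional margins. Boulin et al. (2023a) proved a concentration inequality for the madogram, and Boulin et al. (2023b) noticed that the usual estimators of $\vartheta$ cannot reach the value $d$ when $d$ is large compared with $n$. Minimax results exist for linear factor models [Zhang et al. (2023)]. For the full model $\mathcal C_d$ we know of no lower bound that involves the dimension. It has therefore been unclear whether such difficulties belong to particular procedures or to the problem.

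Our first aim is to answer this question for estimation. The table shows the minimax relative errors, each to be truncated at one.

| Target | Known margins | Unknown margins |
|---|---|---|
| $A$, uniformly | $\sqrt{d/n}$ | $\sqrt{d/n}$ |
| one value $A(w)$, worst $w$ | $1/\sqrt n$ | $\sqrt{d/n}$, up to a factor $\log n$ |
| the same, given $\vartheta\le\theta$ | $1/\sqrt n$ | $\sqrt{\theta\log d/n}$, up to a factor $(\log n)^{3/2}$ |
| $\vartheta$, given $\vartheta\le\theta$ and $d\ge n^5$ | $1/\sqrt n$ | $\sqrt{(1+\theta/\log n)\log d/n}$ |

For a single value, the curse of dimensionality is thus caused entirely by the unknown margins. The extremal coefficient plays the part that sparsity plays in regression. The lower bounds apply to all estimators, whether rank-based or not.

Our second aim is a test for (1.2) which keeps its level for all $n$, $d$ and $C\in\mathcal C_d$. It detects every copula whose distance from $\mathcal C_d$ exceeds a multiple of $\sqrt{d/n}$, and no test improves on this order.

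Section 2 studies the distance of a copula from $\mathcal C_d$ and contains the basic inequality. Estimation is treated in Section 3 and testing in Section 4. The longer proofs are given in Appendix A, and two auxiliary results in Appendix B.

## 2. The distance from extreme-value dependence

Throughout, $n,d\ge2$, and $c,K$ are positive universal constants whose values may change. We write $a\asymp b$ if $cb\le a\le Kb$. The norm $\|\cdot\|$ is the supremum norm, and operations on vectors act componentwise.

Every $C\in\mathcal C_d$ has the representation
$$C(e^{-x})=e^{-\ell(x)},\qquad \ell(x)=\int\max_j(x_jz_j)\,\nu(dz),\qquad x\in[0,\infty)^d, \tag{2.1}$$
where $\nu$ is a measure on $\{z\ge0:\|z\|=1\}$ with $\int z_j\,d\nu=1$ for all $j$. The function $\ell$ is convex, nondecreasing and homogeneous, and $\max_jx_j\le\ell(x)\le\sum_jx_j$. Its restriction to $\mathcal S_d$ is $A$, and $\vartheta=\ell(1,\dots,1)$ is the total mass of $\nu$.

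For a bounded function $C$ on $[0,1]^d$ put
$$\Delta(C)=\min_{C_0\in\mathcal C_d}\|C-C_0\|.$$
The class $\mathcal C_d$ is compact, so the minimum exists and vanishes exactly on $\mathcal C_d$.

For a general copula, errors of size $n^{-1/2}$ in each argument can change the value by $d/\sqrt n$. Extreme-value copulas are much less sensitive.

**Lemma 2.1.** *Let $C\in\mathcal C_d$, $\varepsilon\ge0$ and $m\in[0,\infty)^d$. If $u,v\in[0,1]^d$ satisfy $|u_j-v_j|\le\varepsilon(1-u_j\vee v_j)+m_j$ for all $j$, then*
$$|C(u)-C(v)|\le\varepsilon+\ell(m).$$

*Proof.* By continuity we may assume $u,v\in(0,1)^d$. Put $x(t)=-\log\{(1-t)u+tv\}$, so that $|x_j'|\le\varepsilon(e^{x_j}-1)+m_je^{x_j}$. Let $a$ be a subgradient of $\ell$ at $x=x(t)$ and let $l=\ell(x)$. Then $a\ge0$, $a\cdot x=l$ and $a\cdot m\le\ell(m)$. Wherever the Lipschitz function $\ell(x(t))$ is differentiable, its derivative equals $a\cdot x'$. Since $x_j\le l$, we have $e^{x_j}\le e^l$ and $e^{x_j}-1\le x_je^l/l$. Hence
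$$\Big|\frac{d}{dt}e^{-\ell(x(t))}\Big|\le \varepsilon\,\frac{a\cdot x}{l}+a\cdot m\le\varepsilon+\ell(m).\qquad\square$$

Let $X_1,\dots,X_n$ be i.i.d. with copula $C$ and continuous margins. Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, and define the empirical copula
$$\hat C_n(u)=\frac1n\sum_{i=1}^n\mathbb I\{R_{ij}\le nu_j\text{ for all }j\}.$$

**Theorem 2.2.** *There is a universal constant $K_0$ such that the following holds for all $z\ge1$.*

*(a) For every copula $C$, with probability at least $1-5e^{-z}$,*
$$\sup_{C_0\in\mathcal C_d}\big|\,\|\hat C_n-C_0\|-\|C-C_0\|\,\big|\le K_0\sqrt{dz/n}.$$
*In particular, this bounds $|\Delta(\hat C_n)-\Delta(C)|$.*

*(b) For every $C\in\mathcal C_d$ and every $u\in[0,1]^d$, with probability at least $1-6e^{-z}$,*
$$|\hat C_n(u)-C(u)|\le K_0\sqrt{\vartheta(z+\log d)/n}.$$

Bücher, Dette and Volgushev (2011) measure the distance of $\log C$ from functions $A(w)\log y$ in which $A$ need not be convex. That distance can be much smaller than $\Delta(C)$.

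**Example 2.3.** For $0<\varepsilon\le1$ let
$$C_\varepsilon(e^{-s},e^{-t})=\exp\Big\{-\frac{s\vee t}2-L(s,t)\Big\},\qquad L(s,t)=\frac{s+t}2+\frac{\varepsilon st}{2(s+t+2\varepsilon)}.$$
Since $\partial_sL\,\partial_tL\ge1/4\ge\partial_s\partial_tL$, the right-hand side is a product of two survival functions. So $C_\varepsilon$ is a copula, and it is positive quadrant dependent.

Deleting the term $2\varepsilon$ in the denominator changes $L$ by at most $\varepsilon^2/4$. Thus $\log C_\varepsilon$ is within $\varepsilon^2/4$ of a function of the form $A(w)\log y$. On the other hand, the exponent violates convexity by at least $c\varepsilon$ at the points $(0,1)$, $(1/2,1)$, $(1,1)$, whence $\Delta(C_\varepsilon)\ge c\varepsilon$. A departure from (1.1) of size $n^{-1/2}$ is therefore compatible with a distance of order $n^{-1/4}$ from the hypothesis.

## 3. Minimax estimation of the Pickands dependence function

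The values of $A$ range from $1/d$ to $1$, so we use the relative error
$$\rho(a,b)=1\wedge|\log(a/b)|,$$
with $\rho=1$ if the estimate is not a positive number. Note that $|a-b|\le\rho(a,b)$ for $a,b\in(0,1]$.

In minimax risks the infimum extends over all measurable functions of the sample. "Known margins" means that the margins are uniform. "Unknown margins" means that the supremum also extends over all continuous margins.

### 3.1. Two rank-based estimators

Put $\hat\xi_i(w)=\min_{j:w_j>0}\{-\log(R_{ij}/n)/w_j\}$ and
$$\hat A_n(w)=1\wedge\frac{\log2}{\operatorname{median}\{\hat\xi_1(w),\dots,\hat\xi_n(w)\}}.$$
This median version of the Pickands estimator has no tuning parameter. After ranking, it takes $O(nd)$ operations per point. To obtain a genuine dependence function, let $\hat C_n^*$ minimize $\|\hat C_n-C_0\|$ over $C_0\in\mathcal C_d$ and let $\hat A_n^*$ be its Pickands function.

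**Theorem 3.1.** *(a) Let $C$ be any copula, and let $C_0\in\mathcal C_d$ have Pickands function $A$. Then*
$$\mathbb E\sup_w\rho(\hat A_n(w),A(w))\le K\big(\|C-C_0\|+\sqrt{d/n}\big),$$
*and the same holds for $\hat A_n^*$.*

*(b) If $C=C_0$, then for every $w\in\mathcal S_d$,*
$$\mathbb E\rho(\hat A_n(w),A(w))\le K\sqrt{\vartheta\log d/n}.$$

*Proof.* Observe that $\hat C_n(e^{-sw})=n^{-1}\sum_i\mathbb I\{\hat\xi_i(w)\ge s\}$. For $0<\delta\le1$ let $s_\pm=e^{\pm\delta}\log2/A(w)$. Then $C_0(e^{-s_-w})\ge1/2+\delta/6$ and $C_0(e^{-s_+w})\le1/2-\delta/6$. If $|\hat C_n-C_0|<\delta/6$ at these two points, the median lies in $[s_-,s_+]$, and $\rho(\hat A_n(w),A(w))\le\delta$. Both claims for $\hat A_n$ follow by integrating the tail bounds of Theorem 2.2. The same argument applies to $\hat A_n^*$, because $\|\hat C_n^*-C_0\|\le2\|\hat C_n-C_0\|$. $\square$

Part (a) covers maxima of independent blocks, for which (1.1) holds only approximately. The approximation error enters with a factor that does not depend on $d$.

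### 3.2. The entire function

**Theorem 3.2.** *With known margins, and also with unknown margins,*
$$\inf_{\hat A}\sup_{C\in\mathcal C_d}\mathbb E\|\hat A-A\|\ \asymp\ \inf_{\hat A}\sup_{C\in\mathcal C_d}\mathbb E\sup_w\rho(\hat A(w),A(w))\ \asymp\ 1\wedge\sqrt{d/n}.$$

Uniformly consistent estimation is therefore possible if and only if $d=o(n)$.

### 3.3. A single value and the cost of unknown margins

For $2\le\theta\le d$ let $\mathcal C_{d,\theta}=\{C\in\mathcal C_d:\vartheta\le\theta\}$, so that $\mathcal C_{d,d}=\mathcal C_d$. Define
$$\mathcal R(n,d,\theta)=\sup_{w\in\mathcal S_d}\ \inf_{\hat a}\ \sup_{C\in\mathcal C_{d,\theta}}\mathbb E\rho(\hat a,A(w)).$$
The point $w$ is fixed in advance and the estimator may be designed for it.

**Theorem 3.3.** *With known margins, $\mathcal R(n,d,\theta)\asymp n^{-1/2}$. With unknown margins,*
$$c\Big(1\wedge\sqrt{\frac{\theta}{n\log n\log\theta}}\Big)\le\mathcal R(n,d,\theta)\le K\Big(1\wedge\sqrt{\frac{d\wedge(\theta\log d)}{n}}\Big).$$
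*The lower bound also holds for the absolute error.*

For $\theta=d\le n$ the risk lies between $c\sqrt{d/n}/\log n$ and $K\sqrt{d/n}$. For $\theta=d\ge n\log^2n$ it stays bounded away from zero.

The mechanism is as follows. If $w$ gives weight of order $1/d$ to many variables, then $A(w)$ describes their behavior at tail probabilities of order $1/d$. About $n/d$ observations are available to locate the corresponding quantiles, so their levels have relative errors $\sqrt{d/n}$. Where $\ell$ has kinks, these errors do not average out.

### 3.4. The exact rate for the extremal coefficient

When $d$ is large, the logarithmic factors can be determined as well. Let
$$\gamma=\sqrt{\frac{\log d}{n}\Big(1+\frac{\theta}{\log n}\Big)}.$$

**Theorem 3.4.** *There is a universal $n_0$ such that, for $n\ge n_0$, $d\ge n^5$, $2\le\theta\le d$ and unknown margins,*
$$\inf_{\hat\vartheta}\sup_{C\in\mathcal C_{d,\theta}}\mathbb E\rho(\hat\vartheta,\vartheta)\asymp1\wedge\gamma.$$
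*The upper bound holds for all $d\ge n$ and is attained by a rank statistic.*

In this range, consistent estimation is possible if and only if $(1+\theta/\log n)\log d=o(n)$. The estimator is given in (A.5) and (A.6). It uses thresholds low enough for the marginal quantiles to be located accurately. Max-stability then supplies a control variate which removes the resulting excess variance.

Applying Theorem 3.3 for $d<n^5$ and Theorem 3.4 for $d\ge n^5$ covers all dimensions.

**Corollary 3.5.** *For $n\ge n_0$, $2\le\theta\le d$ and unknown margins,*
$$\frac{c}{(\log n)^{3/2}}\le\frac{\mathcal R(n,d,\theta)}{1\wedge\sqrt{\theta\log d/n}}\le K.$$
*The estimator $\hat A_n$ attains the upper bound without knowledge of $\theta$.*

**Remark 3.6.** We have not determined the exact power of $\log n$ in Corollary 3.5. For $d<n^5$ its lower bound is proved at a point $w$ with unequal weights, and the rate for $\vartheta$ itself remains open in that range. The exponent $5$ has not been optimized.

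## 4. A test for extreme-value dependence

For $\alpha\in(0,1)$ let $t_\alpha=K_0\sqrt{d\log(5/\alpha)/n}$, and reject $H_0$ in (1.2) if
$$\Delta(\hat C_n)>t_\alpha. \tag{4.1}$$

**Theorem 4.1.** *(a) The test (4.1) has level at most $\alpha$ for all $n$ and $d$. Its power is at least $1-\beta$ at every copula with $\Delta(C)>t_\alpha+t_\beta$.*

*(b) For every $\eta>0$ there is $c_\eta>0$ with the following property. For all $n$ and $d$, every level $\alpha$ test has power at most $\alpha+\eta$ at some copula with $\Delta(C)\ge c_\eta(1\wedge\sqrt{d/n})$. This holds even if the margins are known.*

**Remark 4.2.** (a) The test is consistent against every fixed alternative. Neither differentiability nor positive quadrant dependence is required. Moreover, $\Delta(\hat C_n)\pm t_\alpha$ is a confidence interval for $\Delta(C)$ which is valid for all copulas.

(b) The theorem concerns rates. The critical value is conservative, and we do not claim that $\Delta(\hat C_n)$ or $\hat A_n^*$ can be computed in time polynomial in $d$.

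## Appendix A: Proofs

We use Assouad's lemma and the methods of two hypotheses and of two fuzzy hypotheses as in Tsybakov (2009, Chapter 2). We also use the following fact. Suppose that $\mathbb P(Y>y)=e^{-L(y)}$ with $L$ homogeneous of degree one, and that $Y_j$ has rate $\lambda_j$. Then $-Y$ has an extreme-value copula with $\ell(x)=L(x/\lambda)$.

### Proof of Theorem 2.2

Let $C_n$ be the empirical distribution function of the vectors $(F_j(X_{ij}))_j$. Let $G_{nj}$ be its margins, and put $G_n(v)=(G_{nj}(v_j))_j$. Almost surely, $G_n$ maps $[0,1]^d$ onto the grid $\{0,1/n,\dots,1\}^d$, and $C_n=\hat C_n\circ G_n$.

For $0<\varepsilon\le1/2$ let $M_j=\sup_s\{|G_{nj}(s)-s|-\varepsilon(1-s)\}$. Lemma B.1 gives $\mathbb P(M_j>t)\le4e^{-n\varepsilon t}$. Since $1-s\le1-s\vee G_{nj}(s)+|G_{nj}(s)-s|$, we have
$$|G_{nj}(s)-s|\le2\varepsilon\{1-s\vee G_{nj}(s)\}+2M_j. \tag{A.1}$$

(a) Take $\varepsilon=\sqrt{dz/n}$. The claim is trivial if $\varepsilon>1/2$. Otherwise the tail bound gives $\mathbb Ee^{n\varepsilon M_j/2}\le4$. By convexity the same holds for the average of the $M_j$. Hence $\sum_jM_j\le2\varepsilon$ with probability at least $1-4e^{-z}$. On this event, Lemma 2.1 and (A.1) yield
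$$\|C_0\circ G_n-C_0\|\le6\varepsilon\quad\text{for all }C_0\in\mathcal C_d.$$

For a class of sets of VC dimension $V$, the expected uniform deviation of the empirical measure is at most $K\sqrt{V/n}$ [Vershynin (2018), Theorem 8.3.23]. Lower orthants have $V=d$. With the bounded differences inequality, $\|C_n-C\|\le K\varepsilon$ with probability at least $1-e^{-z}$.

The maximum of $|\hat C_n-C_0|$ over the grid equals $\|C_n-C_0\circ G_n\|$. It therefore differs from $\|C-C_0\|$ by at most $K\varepsilon$. It differs from $\|\hat C_n-C_0\|$ by at most $d/n\le\varepsilon$.

(b) Take $\varepsilon=\sqrt{\vartheta(z+\log d)/n}$, which we may again assume to be at most $1/2$. With probability at least $1-4e^{-z}$, all $M_j\le\varepsilon/\vartheta$. Round $u$ down to a grid point $u'$ and choose $v$ with $G_n(v)=u'$, so that $\hat C_n(u)=C_n(v)$. By (A.1), $v_j$ lies in the nonrandom compact set
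$$\{s\in[0,1]:|u_j'-s|\le2\varepsilon(1-s\vee u_j')+2\varepsilon/\vartheta\}.$$
Let $u_j^-$ and $u_j^+$ be its smallest and largest elements. Then $C_n(u^-)\le\hat C_n(u)\le C_n(u^+)$, and Lemma 2.1 gives $|C(u^\pm)-C(u)|\le4\varepsilon+\vartheta/n\le5\varepsilon$. Hoeffding's inequality at $u^-$ and $u^+$ completes the proof. $\square$

### Proof of Theorem 3.2

By Theorem 3.1, it suffices to prove the lower bound for the absolute error with known margins.

First let $Y_j=V\wedge W_j$, $j=1,2$, where $V,W_1,W_2$ are independent exponentials with rates $p,1-p,1-p$. Here $A(1/2,1/2)=1-p/2$. For $p=1/2$ and $p=1/2+1/(4\sqrt n)$, the Kullback–Leibler divergence between samples of $(V,W_1,W_2)$ is bounded. Consequently,
$$\text{the risk for estimating }A(1/2,1/2)\text{ is at least }cn^{-1/2}. \tag{A.2}$$
A model can be embedded in a higher dimension by repeating a coordinate and giving the copies weight zero. This changes neither the information nor $\vartheta$.

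For $d\ge3$ we use a shock model of Marshall–Olkin type. Let $V_j,W_j$, $1\le j\le q$, be independent exponentials with rates $\alpha_j,\beta_j$. Put $Y_0=\min_jV_j$ and $Y_j=V_j\wedge W_j$. Then
$$-\log\mathbb P(Y>y)=\sum_{j=1}^q\{\alpha_j(y_0\vee y_j)+\beta_jy_j\}. \tag{A.3}$$
Take $k=\lfloor(d-1)/2\rfloor$ and $q=2k$. For $\sigma\in\{-1,1\}^k$ set $\sigma_{k+j}=-\sigma_j$ and
$$\alpha_j=1-\beta_j=(1+\varepsilon\sigma_j)/2,\qquad\varepsilon^2=(1\wedge k/n)/4.$$
For every $\sigma$, the variable $Y_0$ has rate $k$ and the other $Y_j$ have rate one.

For $S\subset\{1,\dots,q\}$ we have $\ell(k,\mathbb I_S)=|S|+\sum_{j\notin S}\alpha_j$. Suppose that $\sigma$ and $\sigma'$ differ in $h$ of their first $k$ places. The choice $S=\{j:\sigma_j\le\sigma_j'\}$ shows that
$$\|A_\sigma-A_{\sigma'}\|\ge\varepsilon h/(3k).$$

The index $J$ of the smallest $V_j$ is independent of $Y_0$, and $\mathbb P(J=j)=\alpha_j/k$. Regard $W_j$ as the first point of a Poisson process of rate $\beta_j$. Suppose we observe $Y_0$, $J$ and these processes on $[0,Y_0]$. Each $Y_j$ is then either known or equal to $Y_0$ plus an independent standard exponential. So this experiment is at least as informative as $Y$.

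For $h=1$, the Hellinger affinity of the two laws of $J$ is at least $1-\varepsilon^2/k$. Given $Y_0$, the affinity for the Poisson processes is at least $1-\varepsilon^2Y_0$. The affinity for one observation is thus at least $1-2\varepsilon^2/k$, and for the sample it is at least $1/2$. Assouad's lemma gives the lower bound $c\varepsilon$. $\square$

### Proof of Theorem 3.3

With known margins, the variables $\min_j\{-\log F_j(X_{ij})/w_j\}$ are exponential with rate $A(w)$. The reciprocal of their mean has risk at most $Kn^{-1/2}$, and (A.2) is a matching lower bound. With unknown margins the upper bound follows from Theorem 3.1.

For the lower bound let $q=\lfloor\theta\rfloor-1$. By (A.2) we may assume that $q$ exceeds a large constant. We reduce the problem to estimating a nonsmooth functional of Poisson means. We then use priors with matching moments, following Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011) and Jiao, Han and Weissman (2018). Put
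$$m=\lceil2\log q\rceil,\qquad T=\frac{4\log n}q,\qquad\eta=m\wedge\sqrt{\frac{m}{16e^3nT}}.$$

*Step 1: the functional.* In (A.3) take $\alpha_j=1$ and $\beta_j=(1+\eta z_j)^2$ with $z_j\in[-1,1]$. Let $w$ be proportional to $(q/2,1,\dots,1)$. The rates of $Y_0$ and $Y_j$ are $q$ and $1+\beta_j$, and so
$$A(w)=\frac23+\frac2{3q}\sum_{j=1}^qG(\eta z_j),\qquad G(s)=\Big(\frac12-\frac1{1+(1+s)^2}\Big)_+.$$
The function $G$ is nonnegative and $1$-Lipschitz. It satisfies $G(0)=0$ and $G(s)\ge0.3s$ on $[0,1]$.

*Step 2: the priors.* Let $\delta$ be the error of the best uniform approximation of $z\mapsto G(\eta z)$ on $[-1,1]$ by polynomials of degree $M=2m$. Then $G(\eta\sin\phi)$ is within $\delta$ of a trigonometric polynomial $P$ of degree $M$. Bernstein's inequality states that $\|P''\|\le M\|P'\|$. A Taylor expansion with step $1/M$ gives $\|P'\|\le\eta+2M\delta+\|P'\|/2$. Hence $\|P''\|\le2M\eta+4M^2\delta$.

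The second difference at $0$ with step $h=1/(16M)$ now yields
$$\eta h/4\le G(\eta\sin h)+G(-\eta\sin h)\le4\delta+h^2(2M\eta+4M^2\delta).$$
Therefore $\delta\ge c\eta/m$. By Hahn–Banach duality there are probability measures $\pi_0,\pi_1$ on $[-1,1]$ with equal moments up to order $2m$ and $\int G(\eta z)\,d(\pi_1-\pi_0)=2\delta$.

Draw the $z_j$ independently from $\pi_0$, or independently from $\pi_1$. The two prior means of $A(w)$ differ by at least $c\eta/m$. The prior standard deviations are at most $\eta/\sqrt q$, which is negligible in comparison when $q$ is large.

*Step 3: the margins.* Let the observation be $-(Y_0,\tilde Y_1,\dots,\tilde Y_q)$, where $\tilde Y_j=Y_j+\beta_j(Y_j-T)_+$. This increasing transformation preserves the copula. Replacing $Y_0$ by $Y_0\wedge T$ alters the sample with probability at most $ne^{-qT}\le1/8$.

Condition on all $V_j\wedge T$ and $W_j\wedge T$. Then $Y_0\wedge T$ is known, and each $\tilde Y_j$ is either known or equal to $T$ plus an independent standard exponential. The law of the $V_j$ is fixed. The $n$ copies of $W_j\wedge T$ are functions of $n$ Poisson processes on $[0,T]$, whose total count is sufficient. So the modified sample can be simulated, without knowing $z$, from independent Poisson variables with means $nT\beta_j$.

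*Step 4: indistinguishability.* Let $L_\lambda$ be the density of the Poisson law with mean $\lambda$ with respect to the one with mean $\lambda_0=nT(1+\eta)^2$. Then
$$\mathbb E_{\lambda_0}L_\lambda L_{\lambda'}=\exp\{(\lambda-\lambda_0)(\lambda'-\lambda_0)/\lambda_0\}.$$
For $\lambda=nT\beta_j$ we have $(\lambda-\lambda_0)^2/\lambda_0\le16nT\eta^2\le m/e^3$. The first $m$ moments of $\lambda$ agree under the two priors. Expanding the exponential shows that the squared $L^2$-distance between the two mixture densities is at most
$$4\sum_{p>m}\frac{(m/e^3)^p}{p!}\le4e^{-2m}.$$
The two mixture laws of the sample thus have total variation distance at most $1/4+qe^{-m}\le1/4+1/q$. The method of two fuzzy hypotheses gives an absolute error of at least $c\eta/m$, which is the asserted bound. $\square$

### Proof of the upper bound in Theorem 3.4

Let $d\ge n$. We may assume that $\gamma$ is smaller than a suitable constant. Put
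$$b=\lfloor\theta\wedge\tfrac18\log n\rfloor\ge1,\qquad p=b/(4\theta)\le1/4.$$
Then $\gamma^2\asymp\log d/(np)$ and $\gamma^2\ge\theta/n$. Since the loss is bounded, events of probability $O(1/n)$ may be ignored.

Let $Y_{ij}=-\log F_j(X_{ij})$. Let $S(x)$ be the proportion of the last $n'=\lceil n/2\rceil$ observations with $Y_i>x$, and put $\hat\ell=-\log S$. We evaluate $\hat\ell$ only at vectors whose $j$th coordinate is one of the $Y_{ij}$ from the first half. This produces rank statistics.

With $Z(x)=e^{\ell(x)}S(x)$ we have $\hat\ell-\ell=-\log Z$, $\mathbb EZ(x)=1$ and
$$n'\operatorname{Cov}(Z(x),Z(y))=e^{\ell(x)+\ell(y)-\ell(x\vee y)}-1. \tag{A.4}$$
If $\ell(x)\le b$, Chernoff's inequality gives $\mathbb P(Z(x)<1/2)\le\exp(-n^{7/8}/16)$. At the $O(n)$ points used below we may therefore treat the logarithm as $2$-Lipschitz.

We also use a consequence of Bernstein's inequality for binomial variables. If $T$ is the $k$th smallest of $m\ge2k$ independent standard exponentials and $x=-\log(1-k/m)$, then $\mathbb P(|T/x-1|>\delta)\le2e^{-ck\delta^2}$ for $\delta\le1$.

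*Case 1: $\theta\log d>\sqrt n$.* Let $m=\lfloor n/2\rfloor$, $k=\lfloor mp\rfloor$ and $x=-\log(1-k/m)$. Let $T$ be the vector of componentwise $k$th order statistics of $Y_1,\dots,Y_m$, and set
$$\hat\vartheta=\hat\ell(T)/x. \tag{A.5}$$
With probability at least $1-1/d$, all coordinates of $T/x$ lie within $K\gamma$ of one. Then $\lambda=\ell(T)$ satisfies $|\lambda/(x\vartheta)-1|\le K\gamma$ and $p/4\le\lambda\le b$. By (A.4), the conditional variance of $Z(T)/\lambda$ is at most
$$\frac{e^\lambda}{n'\lambda}\le K\Big(\frac1{np}+n^{-7/8}\Big)\le K\gamma^2,$$
because $\gamma^2\ge n^{-1/2}/\log n$ in this case. This proves the bound.

*Case 2: $\theta\log d\le\sqrt n$.* We add a correction in the spirit of multilevel Monte Carlo [Giles (2008)]. Let $m=\lfloor n/(2b)\rfloor$ and $r=\lfloor mp\rfloor\asymp n/\theta$. For $r<k\le2r$ define three vectors of componentwise order statistics:

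- $T_k$ has rank $kb$ among $Y_1,\dots,Y_{mb}$;
- $T_k'$ has rank $k$ among $Y_1,\dots,Y_m$;
- $T_k''$ has rank $k$ among the minima of the first $m$ disjoint blocks of length $b$.

By (2.1), the sequences $(bT_k'')_k$ and $(T_k')_k$ have the same law. Put $x_k=-\log(1-k/m)\in[p,3p]$ and $\lambda_k=\vartheta x_k\in[p,3b/4]$. Define
$$\hat\vartheta=\frac{\sum_k\{\hat\ell(T_k)-\hat\ell(T_k')+b\hat\ell(T_k'')\}}{\sum_kx_k}. \tag{A.6}$$
The numerator minus $\sum_k\lambda_k$ equals
$$\sum_k\{\ell(T_k)-\lambda_k\}-b\sum_k\log Z(T_k'')-\sum_k\log\frac{Z(T_k)}{Z(T_k')}+\sum_k\{\ell(bT_k'')-\ell(T_k')\}.$$
We show that each of the four sums is at most $K\gamma\sum_k\lambda_k$ in mean absolute value, outside negligible events.

With probability at least $1-1/d$, all coordinates of all $T_k/x_k$ are within $K\gamma$ of one, and all coordinates of all $T_k/x_k$, $T_k'/x_k$ and $bT_k''/x_k$ are within $\delta=K\sqrt{\theta\log d/n}\le Kn^{-1/4}$ of one. This settles the first sum. On the same event, conditionally on the first half of the sample, (A.4) gives
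$$b^2\operatorname{Var}Z(T_k'')\le\frac{Kb\lambda_k}n\le K\lambda_k^2\frac\theta n,\qquad\operatorname{Var}\{Z(T_k)-Z(T_k')\}\le\frac{Ke^b\delta\lambda_k}n\le\frac{K\lambda_k^2}{np}.$$
This settles the second and third sums.

The fourth sum is a difference of two identically distributed variables, so it suffices to bound the variance of $\sum_k\ell(T_k')$. Fix $z\ge0$ with $\|z\|=1$. Let $H_k=\max_jz_jT'_{kj}$, attained at $j_k$, and let $\tau=\|T'_{2r}\|$.

Replace one observation by an independent copy $Y^*$. The new value of $H_k$ is at least $H_{k-1}$. It is at least $H_k$ unless $Y^*_{j_k}<T'_{kj_k}$, an event of conditional probability at most $\tau$. By Minkowski's inequality, the positive part of the decrease in $\sum_kH_k$ has conditional $L^2$-norm at most $\sum_k(H_k-H_{k-1})\sqrt\tau\le\tau^{3/2}$. The Efron–Stein inequality yields $\operatorname{Var}\sum_kH_k\le m\,\mathbb E\tau^3$.

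Rényi's representation gives $\mathbb P(\tau>t)\le d\,4^re^{-mt/4}$. Since $r\ge\log d$, we obtain $m\,\mathbb E\tau^3\le Krp^2$. Integrating over $\nu(dz)$ with Minkowski's inequality, the standard deviation of $\sum_k\ell(T'_k)$ is at most
$$K\vartheta p\sqrt r\le Kr^{-1/2}\sum_k\lambda_k\le K\gamma\sum_k\lambda_k.\qquad\square$$

### Proof of the lower bound in Theorem 3.4

We may assume $\theta\le n$, since $\gamma\ge1$ already for $\theta=n$. Let $\kappa=c_0(1\wedge\gamma)$, where $c_0\le1/2400$ is fixed in Step 3. Note that $\kappa\ge c_0\sqrt{\theta/n}$.

We construct two models driven by the same shocks. In the second, about one coordinate per shock responds slightly early. This changes $\vartheta$, but a local change of the time scale hides the difference from the ranks.

*Step 1: two copulas.* We use conditionally i.i.d. models of the kind studied by Mai and Scherer (2014). Let $\Gamma_1,\Gamma_2,\dots$ be a unit Poisson process with counting measure $N$. Let $f\ge0$ be nonincreasing and Lipschitz with compact support. Given $N$, let $Y_1,\dots,Y_d$ be independent with cumulative hazard $t\mapsto\sum_kf(\Gamma_k/t)$. Then
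$$-\log\mathbb P(Y>y)=\int_0^\infty\big(1-e^{-\sum_jf(u/y_j)}\big)\,du.$$
So $-Y$ has an absolutely continuous extreme-value copula with
$$\vartheta=\int_0^\infty(1-e^{-d\cdot f(u)})\,du\Big/\int_0^\infty(1-e^{-f(u)})\,du. \tag{A.7}$$

Let $a=64/\theta\le32$ and take
$$f_0(u)=a(1-u)_+^3,\qquad f_1=f_0+g/d.$$
Here $g=1$ on $[0,1+\kappa/4]$, $g=0$ on $[1+\kappa/2,\infty)$, and $g$ is linear in between. The integral $I=\int(1-e^{-f_0})$ is concave in $a$ and exceeds $0.7$ at $a=32$. Hence $I\ge a/50$, and both copulas belong to $\mathcal C_{d,\theta}$.

For $f_0$ the numerator in (A.7) is at most one. Passing to $f_1$ increases it by at least $(1-e^{-1})\kappa/4$, and increases the denominator by at most $2/d$. As $\theta/d\le n^{-4}$, we get for large $n$
$$\log(\vartheta_1/\vartheta_0)\ge\kappa/8. \tag{A.8}$$

*Step 2: a change of time.* Let $\Lambda(t)=\sum_kf_0(\Gamma_k/t)$ and $M(t)=d^{-1}\sum_kg(\Gamma_k/t)$, with derivatives $\lambda$ and $\mu$. By Chernoff's inequality and a union bound over unit intervals, we can choose $T=K\log n$ such that the event
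$$\mathcal G=\{N[t/4,t/2]\ge t/16\text{ for all }t\ge2T\}$$
has probability at least $1-n^{-2}$. Define
$$\psi(t)=t-\kappa\min\{t,(4T-t)_+\},\qquad\tilde\lambda=(\Lambda\circ\psi)',\qquad\tilde\mu=(M\circ\psi)',\qquad D=e^{\Lambda-2\Lambda\circ\psi}.$$
With the convention $0/0=0$, and with $K$ not depending on $c_0$, we claim that
$$\mathbb E\int_0^\infty\frac{\tilde\lambda^2}{\lambda}D\,dt\le1+K\kappa^2(1\wedge aT), \tag{A.9}$$
$$\mathbb E\,\mathbb I_{\mathcal G}\int_0^\infty\frac{\tilde\mu^2}{\lambda}D\,dt\le\frac K{d^2}\Big(\frac{\theta T}{\kappa^3}+\frac{\theta^2}\kappa\Big). \tag{A.10}$$

Write $\log D(t)=\sum_k\varphi_t(\Gamma_k)$. The function $\varphi_t$ vanishes beyond $t$. On $[0,t]$ it satisfies $\varphi_t(u)\le-f_0(u/t)+12a\kappa$, because $f_0$ is $3a$-Lipschitz. Therefore
$$\log\mathbb ED(t)\le t(e^{12a\kappa}-1-I)\le-at/100.$$
Under the law weighted by $D(t)$, the process $N$ is Poisson with intensity $e^{\varphi_t}\le2$. So for every interval $J$,
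$$\mathbb E[N(J)D(t)]\le2|J|e^{-at/100},\qquad\mathbb E[N(J)^2D(t)]\le(2|J|+4|J|^2)e^{-at/100}. \tag{A.11}$$

To prove (A.9), write $\lambda=\sum_kh_k$ and $\tilde\lambda=\sum_k\tilde h_k$. Here $h_k(t)=3a\Gamma_kt^{-2}y_k^2$ with $y_k=(1-\Gamma_k/t)_+$, and $\tilde h_k=(h_k\circ\psi)\psi'$. Replacing $t$ by $\psi(t)$ decreases $y_k$ by at most $2\kappa$, and $\psi'(t)t^2/\psi(t)^2=1+O(\kappa)$. Hence $|\tilde h_k-h_k|\le Ka\kappa\Gamma_kt^{-2}y_k$. By the Cauchy–Schwarz inequality,
$$\frac{(\tilde\lambda-\lambda)^2}\lambda\le\sum_k\frac{(\tilde h_k-h_k)^2}{h_k}\le\frac{Ka\kappa^2N[0,t]}t\,\mathbb I\{t\le4T\}.$$
Moreover $\int(2\tilde\lambda-\lambda)D\,dt=-\int D'\,dt=1$. Since $\tilde\lambda^2/\lambda=2\tilde\lambda-\lambda+(\tilde\lambda-\lambda)^2/\lambda$, (A.9) follows from (A.11).

To prove (A.10), let $J_t=\psi(t)\cdot[1+\kappa/4,1+\kappa/2]$. Then $|J_t|\le\kappa t$ and $\tilde\mu(t)\le KN(J_t)/(d\kappa t)$.

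For $t\le2T$ we have $J_t\subset[t/2,(1-\kappa/2)t]$, so $\lambda(t)\ge ca\kappa^2N(J_t)/t$. By (A.11) the integrand has expectation at most $K/(ad^2\kappa^3)$.

For $t>2T$ we have $\lambda(t)\ge ca$ on $\mathcal G$. The expectation is then at most $Ke^{-at/100}/(ad^2\kappa)$. Integration gives (A.10).

*Step 3: one column of ranks.* Condition on the processes $N_1,\dots,N_n$ belonging to the $n$ observations. They have the same law in both models, and given them the $d$ columns of the data matrix are i.i.d. Let $\mathcal G_n$ be the event that every $N_i$ satisfies $\mathcal G$.

Let $V_i$ and $V_i'$, $i\le n$, be conditionally independent with cumulative hazards $\Lambda_i$ and $M_i$. A column is distributed as $V$ in the first model and as $V\wedge V'$ in the second. Define
$$W=\begin{cases}V,&\text{if }V_i<V_i'\text{ for all }i,\\ \psi^{-1}(V\wedge V'),&\text{otherwise.}\end{cases}$$
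The vector $W$ has the same ranks as $V\wedge V'$. So it suffices to compare $W$ with $V$.

Let $P$ be the conditional law of $V$. On $\mathcal G_n$, both $\tilde\lambda_i$ and $\tilde\mu_i$ vanish wherever $\lambda_i$ does. Hence $W$ has a $P$-density $(1-u)+v_1+v_2$. The three terms correspond to no index, one index and several indices with $V_i'<V_i$. We have $0\le u(t)\le\sum_iM_i(t_i)$ and
$$v_1(t)\le\sum_i\Big(\frac{\tilde\mu_i}{\lambda_i}e^{\Lambda_i-\Lambda_i\circ\psi}\Big)(t_i)\prod_{l\ne i}\Big(\frac{\tilde\lambda_l}{\lambda_l}e^{\Lambda_l-\Lambda_l\circ\psi}\Big)(t_l).$$
With $v=v_1+v_2$,
$$(\sqrt{1-u+v}-1)^2\le u^2+v\wedge v^2\le u^2+4v_1^2+2v_2.$$

We bound the three terms. Unconditionally, $V_1$ is exponential with rate $I\ge1/\theta$. Also $M(t)\le N[0,2t]/d$, and $\sup_tN[0,t]/(1+t)$ has moments of all orders. The Cauchy–Schwarz inequality gives $\mathbb EM_1(V_1)^2\le K\theta^2/d^2$. Since $\mathbb P(V_1'<V_1)\le\mathbb EM_1(V_1)$, it follows that
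$$\mathbb E\,\mathbb I_{\mathcal G_n}\int(u^2+2v_2)\,dP\le Kn^2\theta^2/d^2\le Kn^4/d^2.$$
By (A.9), (A.10) and the independence of the $N_i$,
$$\mathbb E\,\mathbb I_{\mathcal G_n}\int v_1^2\,dP\le\frac{Kn^2}{d^2}\Big(\frac{\theta T}{\kappa^3}+\frac{\theta^2}\kappa\Big)\exp\{Kn\kappa^2(1\wedge aT)\}.$$
By the definition of $\gamma$, the exponent is at most $Kc_0^2\log d$. We fix $c_0$ so that it is at most $(\log d)/10$. The bracket is then at most $Kn^2$. Thus the conditional Hellinger distance $H$ between $W$ and $V$ satisfies
$$\mathbb E\,\mathbb I_{\mathcal G_n}H^2\le Kn^4d^{-19/10}.$$

*Step 4: conclusion.* Squared Hellinger distances are subadditive over the $d$ columns. The total variation distance between the two laws of the rank matrix is therefore at most
$$\mathbb P(\mathcal G_n^c)+\big(d\,\mathbb E\,\mathbb I_{\mathcal G_n}H^2\big)^{1/2}\le n^{-1}+Kn^2d^{-9/20}\le Kn^{-1/4}.$$
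Given any estimator, apply Lemma B.2 to the test $\mathbb I\{\hat\vartheta>\sqrt{\vartheta_0\vartheta_1}\}$. For suitable margins and $n\ge n_0$, its two error probabilities sum to at least $1/2$. By (A.8) the maximal risk is at least $c\kappa$. $\square$

### Proof of Theorem 4.1

Part (a) follows from Theorem 2.2(a).

For (b) and $d\le3$, use the copula density $1-\varepsilon(1-2u_1)(1-2u_2)$. Every extreme-value copula dominates the independence copula $\Pi$, so $\Delta\ge\varepsilon/16$. The $\chi^2$-divergence of the sample from independence is at most $e^{n\varepsilon^2}-1$. Taking $\varepsilon$ to be a small multiple of $n^{-1/2}$ proves the claim.

Now let $d=2k\ge4$. For odd $d$, add an independent coordinate. Let $\sigma\in\{-1,1\}^k$, $\sigma_{k+j}=-\sigma_j$ and $J(u)=\{j:u_j>1-1/d\}$. Put $h_\sigma(u)=\sigma_i\sigma_j$ if $J(u)=\{i,j\}$ with $|i-j|\notin\{0,k\}$, and $h_\sigma(u)=0$ otherwise. For fixed $i$ the admissible $\sigma_j$ sum to zero. Hence $1+\varepsilon h_\sigma$ is the density of a copula $C_\sigma$ for $0<\varepsilon\le1$.

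Let $u_j=1-1/d$ if $\sigma_j=1$, and $u_j=1$ otherwise. With $\zeta=\binom k2d^{-2}(1-1/d)^{k-2}\ge c$ we have
$$C_\sigma(u)=\Pi(u)(1+\varepsilon\zeta),\qquad C_\sigma(u^2)=\Pi(u)^2(1+\varepsilon\zeta),\qquad\Pi(u)\ge1/2.$$
Every $C_0\in\mathcal C_d$ satisfies $C_0(u^2)=C_0(u)^2$. Therefore
$$3\Delta(C_\sigma)\ge C_\sigma(u)^2-C_\sigma(u^2)\ge c\varepsilon.$$

With $Z=\sum_{j\le k}\sigma_j\sigma_j'$,
$$\int h_\sigma h_{\sigma'}=2d^{-2}(1-1/d)^{d-2}(Z^2-k)\le2Z^2/d^2.$$
Mix the laws of the sample uniformly over $\sigma$. For $2n\varepsilon^2<d$, the $\chi^2$-divergence of the mixture from independence satisfies
$$1+\chi^2\le\mathbb E\exp(2n\varepsilon^2Z^2/d^2)\le(1-2n\varepsilon^2/d)^{-1/2}.$$
If $\varepsilon$ is a sufficiently small multiple of $1\wedge\sqrt{d/n}$, the average power of any level $\alpha$ test is at most $\alpha+\eta$. $\square$

## Appendix B: Auxiliary results

**Lemma B.1.** *Let $G_n$ be the empirical distribution function of $n$ independent uniform variables. For $0<\varepsilon\le1$ and $t\ge0$,*
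$$\mathbb P\Big(\sup_{s\in[0,1]}\{|G_n(s)-s|-\varepsilon s\}>t\Big)\le4e^{-n\varepsilon t}.$$

*Proof.* Build a Poisson process $N$ of rate $n$ on $[0,1]$ from the same sequence of uniform variables and an independent total count. Each of the events $N(1)\ge n$ and $N(1)\le n$ has probability at least $1/2$. By monotonicity, each one-sided crossing probability for $nG_n$ is at most twice that for $N$.

If $N(s)>n(1+\varepsilon)s+nt$, the martingale $\exp\{\varepsilon N(s)-ns(e^\varepsilon-1)\}$ exceeds $e^{n\varepsilon t}$. If $N(s)<n(1-\varepsilon)s-nt$, so does the martingale $\exp\{-\varepsilon N(s)+ns(1-e^{-\varepsilon})\}$. Doob's inequality gives the assertion. $\square$

The next lemma extends lower bounds from rank statistics to arbitrary statistics. This use of Ramsey's theorem is familiar from the theory of decision trees [Moran, Snir and Manber (1985)].

**Lemma B.2.** *Let $C_0,C_1$ be absolutely continuous copulas, and let $\tau$ be the total variation distance between the corresponding laws of $(R_{ij})$. For every measurable $\varphi:\mathbb R^{n\times d}\to[0,1]$ and $\delta>0$, there are continuous margins under which $|\mathbb E_0\varphi-\mathbb E_1\varphi|\le\tau+\delta$.*

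*Proof.* Let $U$ be the sample with uniform margins. Split $MU=I+V$ into its integer and fractional parts, where $M$ is a large integer. The density of $U$ is approximated in $L^1$ by its cell averages. So, up to an error $o(1)$ in total variation as $M\to\infty$, the matrix $V$ is uniform and independent of $I$. With probability tending to one, the columns of $I$ have no ties and have the same ranks as those of $U$.

For an integer matrix $z$ let $\bar\varphi(z)=\int_{[0,1]^{n\times d}}\varphi(z+v)\,dv$. A $d$-tuple of $n$-element subsets of $\mathbb N$ can be arranged into a matrix in $(n!)^d$ ways, indexed by the ranks. Color the tuple by the list of the corresponding values of $\bar\varphi$, rounded to multiples of $1/M$. There are finitely many colors.

By the product Ramsey theorem [Graham, Rothschild and Spencer (1990), Section 5.1], there are $M$-element sets $Z_1,\dots,Z_d\subset\mathbb N$ such that all tuples of $n$-element subsets of $Z_1,\dots,Z_d$ have the same color. Let $F_j$ be uniform on $Z_j+[0,1]$. Then $F_j^{-1}(U_{ij})$ is the $(I_{ij}+1)$th element of $Z_j$ plus $V_{ij}$. Under both copulas, the expectation of $\varphi$ is therefore within $o(1)$ of the expectation of one and the same $[0,1]$-valued function of the ranks. $\square$

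## References

Berghaus, B., Bücher, A. and Dette, H. (2013). Minimum distance estimators of the Pickands dependence function and related tests of multivariate extreme-value dependence. *J. SFdS* **154**(1).

Boulin, A., Di Bernardino, E., Laloë, T. and Toulemonde, G. (2023a). High-dimensional variable clustering based on maxima of a weakly dependent random process. arXiv:2302.00934.

Boulin, A., Di Bernardino, E., Laloë, T. and Toulemonde, G. (2023b). Identifying regions of concomitant compound precipitation and wind speed extremes over Europe. arXiv:2311.11292.

Bücher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: Uniform linearizations and inference. arXiv:2604.00585.

Bücher, A., Dette, H. and Volgushev, S. (2011). New estimators of the Pickands dependence function and a test for extreme-value dependence. *Ann. Statist.* **39** 1963–2006.

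Bücher, A. and Pakzad, C. (2025). The empirical copula process in high dimensions: Stute's representation and applications. *Ann. Statist.*

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

Capéraà, P., Fougères, A.-L. and Genest, C. (1997). A nonparametric estimation procedure for bivariate extreme value copulas. *Biometrika* **84** 567–577.

Genest, C. and Segers, J. (2009). Rank-based inference for bivariate extreme-value copulas. *Ann. Statist.* **37** 2990–3022.

Genest, C. and Segers, J. (2010). On the covariance of the asymptotic empirical copula process. *J. Multivariate Anal.* **101** 1837–1845.

Ghoudi, K., Khoudraji, A. and Rivest, L.-P. (1998). Propriétés statistiques des copules de valeurs extrêmes bidimensionnelles. *Canad. J. Statist.* **26** 187–197.

Giles, M. B. (2008). Multilevel Monte Carlo path simulation. *Oper. Res.* **56** 607–617.

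Goix, N., Sabourin, A. and Clémençon, S. (2015). Learning the dependence structure of rare events: A non-asymptotic study. *Proc. COLT 2015.* arXiv:1505.06298.

Graham, R. L., Rothschild, B. L. and Spencer, J. H. (1990). *Ramsey Theory*, 2nd ed. Wiley.

Gudendorf, G. and Segers, J. (2012). Nonparametric estimation of multivariate extreme-value copulas. *J. Statist. Plann. Inference* **142** 3073–3085.

Jiao, J., Han, Y. and Weissman, T. (2018). Minimax estimation of the $L_1$ distance. *IEEE Trans. Inform. Theory* **64** 6672–6706.

Kojadinovic, I., Segers, J. and Yan, J. (2011). Large-sample tests of extreme-value dependence for multivariate copulas. *Canad. J. Statist.* **39** 703–720.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

Mai, J.-F. and Scherer, M. (2014). Characterization of extendible distributions with exponential minima via processes that are infinitely divisible with respect to time. *Extremes* **17** 77–95.

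Marcon, G., Padoan, S. A., Naveau, P., Muliere, P. and Segers, J. (2017). Multivariate nonparametric estimation of the Pickands dependence function using Bernstein polynomials. *J. Statist. Plann. Inference* **183** 1–17.

Moran, S., Snir, M. and Manber, U. (1985). Applications of Ramsey's theorem to decision tree complexity. *J. ACM* **32** 938–949.

Pickands, J. (1981). Multivariate extreme value distributions. *Bull. Inst. Internat. Statist.* **49** 859–878.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

Vershynin, R. (2018). *High-Dimensional Probability.* Cambridge Univ. Press.

Zhang, X., Blanchet, J., Marzouk, Y., Nguyen, V. A. and Wang, S. (2023). Wasserstein-based minimax estimation of dependence in multivariate regularly varying extremes. arXiv:2312.09862.
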